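\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title[Convex Finsler domains: short proofs]{Short proofs of the convexity theorems\\ for domains of Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C60, 53C22, 58E10}
\keywords{Finsler metric, Bishop's theorem, convex boundary, broken geodesics}

\begin{document}

\begin{abstract}
Bartolo, Caponio, Germinario and S\'anchez proved that an infinitesimally convex hypersurface of a Finsler manifold is locally convex. We obtain their theorem by integrating once a differential inequality which holds on both sides of the hypersurface. The fundamental tensor is assumed to be $C^{1,1}$ and the hypersurface $C^2$. The same estimate keeps short geodesics inside a domain with convex boundary. Their theorem on the existence and multiplicity of connecting geodesics then follows by taking midpoints, with no penalization.
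\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The convexity of a hypersurface can be expressed by the sign of its normal curvatures (\emph{infinitesimal convexity}), or by asking that the geodesics tangent to it keep off its inner side for a short time (\emph{local convexity}). Two differentiations show that the second property implies the first. The converse is delicate where a normal curvature vanishes, since a tangent geodesic could conceivably oscillate across the hypersurface. For Riemannian metrics it was proved by do Carmo and Warner \cite{dw} in constant curvature, and by Bishop \cite{b} for all $C^4$ metrics. The Finslerian case, left open in \cite{bo}, was settled by Bartolo, Caponio, Germinario and S\'anchez \cite{bcgs}, who also related the convexity of a domain to that of its boundary.

Our purpose is to give simpler proofs of the results of \cite{bcgs}. They are stated there for $C^{2,1}_{\rm loc}$ hypersurfaces. Caponio \cite{c} observed that $C^2$ is enough, and we work in this generality. Throughout, $M$ is a smooth connected manifold and $F$ is a Finsler metric on $M$, possibly non-reversible, whose fundamental tensor is $C^{1,1}_{\rm loc}$ on $TM\setminus 0$. The definitions are collected in Section~\ref{s2}. The following two statements are proved in Section~\ref{s3}.

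\begin{teo}[Finslerian Bishop's theorem]\label{local}
Let $N\subset M$ be an embedded $C^2$ hypersurface, with an inner side chosen in an open set $U$. If $N$ is infinitesimally convex at every point of $U\cap N$, then it is locally convex at every point of $U\cap N$.
\end{teo}

\begin{cor}\label{equiv}
For the boundary of a $C^2$ domain of $M$, infinitesimal, geometric and local convexity are equivalent.
\end{cor}

The simplest earlier proof of Theorem~\ref{local} known to us is that of \cite{bcgs}, as streamlined in \cite{c}. It has four steps. First, developing an idea of Germinario \cite{g}, one compares a geodesic lying on the inner side with its projection on $N$, and finds $\ddot\rho\le A(\rho+|\dot\rho|)$ for its height $\rho\ge0$. Second, Gronwall's lemma and a comparison along a sequence of local maxima show that $\rho\equiv0$ if $\rho(0)=\dot\rho(0)=0$. This says nothing about geodesics which cross $N$. They are handled by the last two steps: a connectedness argument in a convex normal neighborhood, and a passage to the limit in a sequence of auxiliary geodesics. Another route, due to Hintz and Uhlmann \cite[Lemma 2.3]{hu} for null geodesics of smooth Lorentzian metrics, is to construct a foliation of the outer side by strictly convex barriers and to approximate tangent geodesics by transverse ones. See \cite{hs} for the semi-Finsler case.

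We keep the first of the four steps, but carry it out on both sides of $N$, with $|\rho|$ in place of $\rho$. The other three are replaced by one integration (Lemma~\ref{ode}), which allows $\rho$ to change sign. Neither normal neighborhoods, nor barriers, nor limits are needed.

Section~\ref{s4} is devoted to the global result, in which $\overline B_s(p,r)$ is a closed ball of the symmetrized distance.

\begin{teo}\label{global}
Let $D\subset M$ be a $C^2$ domain such that the sets $\overline B_s(p,r)\cap\overline D$ are compact for all $p\in D$ and $r>0$. Then $D$ is convex if and only if $\partial D$ has the equivalent properties of Corollary~\ref{equiv}. If it has them and $D$ is not contractible, then for all $p,q\in D$ there is a sequence of geodesics in $D$ from $p$ to $q$ whose lengths tend to infinity.
\end{teo}

The proof in \cite{bcgs} uses Gordon's penalization \cite{go} on a Hilbert manifold of curves. It requires the Palais--Smale condition, regularity and a priori bounds for the penalized critical points, a limit process, and the category estimate of \cite{fh}. We use instead a single continuous self-map of a compact set of broken geodesics. One application of this map moves every vertex off the boundary, so that no penalty is needed.

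The tools are classical, and only the way they are applied here is claimed as new. Lemma~\ref{ode} is an estimate of the kind used in de la Vall\'ee Poussin's disconjugacy criterion \cite{vp}. Midpoint shortening goes back to Birkhoff \cite{bi} (see \cite{bui} for a Finslerian use), the homotopies of broken geodesics are those of \cite[\S\S16--17]{mi}, and the topological argument is Serre's \cite{se}. The possibility of finding a minimizing geodesic in $D$ by shortening is mentioned in \cite[\S4.3]{c}.

\section{Preliminaries}\label{s2}

The length of a piecewise $C^1$ curve $\gamma$ is $\int F(\gamma,\dot\gamma)\,\de s$, and $d(x,z)$ is the infimum of the lengths of the curves in $M$ from $x$ to $z$. The function $d$ is continuous, and its forward balls generate the topology of $M$. The symmetrized distance is $d_s(x,z)=\frac12\big(d(x,z)+d(z,x)\big)$.

Geodesics have constant speed, possibly zero. In a smooth chart, with $g_{ij}=\frac12\partial_{y^i}\partial_{y^j}F^2$ the fundamental tensor, they are the solutions of $\ddot\gamma=S(\gamma,\dot\gamma)$, where
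\[
S^i(x,y)=g^{ij}\Big(\frac12\,\partial_{x^j}g_{kl}-\partial_{x^k}g_{jl}\Big)y^ky^l,\qquad S(x,0)=0.
\]
By hypothesis $S$ is locally Lipschitz for $y\neq0$. Since it is positively homogeneous of degree two in $y$, its local Lipschitz constants stay bounded as $y\to0$. Hence \emph{$S$ is Lipschitz on compact sets}, including those which meet the zero section. The geodesics of the reversed metric $\tilde F(x,y)=F(x,-y)$ are those of $F$ run backwards.

For a $C^2$ function $\phi$ and a geodesic $\gamma$ we have $(\phi\circ\gamma)''=H_\phi(\gamma,\dot\gamma)$, where
\begin{equation}\label{hess}
H_\phi(x,y)=\partial^2\phi(x)[y,y]+\de\phi(x)[S(x,y)]
\end{equation}
is the Finslerian Hessian of $\phi$ evaluated on $y$.

Let $N$ be a $C^2$ hypersurface with an inner side chosen near $p\in N$. A \emph{defining function} is a $C^2$ function $\phi$ near $p$, with $\de\phi\ne0$, such that $N=\{\phi=0\}$ and the inner side is $\{\phi>0\}$. The hypersurface is
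\begin{itemize}
\item \emph{infinitesimally convex} at $p$ if $H_\phi(p,y)\le0$ for all $y\in T_pN$;
\item \emph{locally convex} at $p$ if there is $\eps>0$ such that every unit speed geodesic with $\gamma(0)=p$ and $\dot\gamma(0)\in T_pN$ satisfies $\phi(\gamma(s))\le0$ for $|s|\le\eps$.
\end{itemize}
The second condition says that the exponential maps of both $F$ and $\tilde F$ send a neighborhood of $0$ in $T_pN$ to the complement of the inner side. The first does not depend on the choice of $\phi$. Indeed, if $c$ is a $C^2$ curve in $N$ with $\dot c(0)=y$, then $H_\phi(p,y)=\de\phi(p)[S(p,y)-\ddot c(0)]$, and $\de\phi(p)$ is determined up to a positive factor.

A \emph{$C^2$ domain} is a connected open set $D$ which, near each boundary point, is the inner side of a $C^2$ hypersurface. We call $\partial D$ infinitesimally or locally convex if it is so at each of its points. Furthermore,
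\begin{itemize}
\item $\partial D$ is \emph{geometrically convex} if every geodesic in $\overline D$ with endpoints in $D$ lies in $D$;
\item $D$ is \emph{convex} if, for all $p,q\in D$, some geodesic in $D$ from $p$ to $q$ has length $d_D(p,q)$, the infimum of the lengths of the curves in $D$ from $p$ to $q$.
\end{itemize}

\begin{remark}\label{easy}
Suppose that $H_\phi(x,y)>0$ for some $x\in\partial D$ and $y\in T_x\partial D$. Then the geodesic with initial velocity $y$ touches $\partial D$ at $s=0$ and lies in $D$ for all small $s\ne0$. Hence both local and geometric convexity imply infinitesimal convexity.
\end{remark}

In Section~\ref{s4}, and only there, we use Whitehead's convex neighborhoods, as does \cite{bcgs}. Every point of $M$ has a neighborhood in which any two points are joined by a unique geodesic. This geodesic depends continuously on its endpoints and is, up to parametrization, the only shortest curve between them in the neighborhood. For a $C^{1,1}_{\rm loc}$ fundamental tensor see \cite[Theorems 4 and 6]{min}. Covering a compact set $K$ by finitely many such neighborhoods, we find $\delta>0$ with the following property.
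\begin{itemize}
\item[(W)] If $x\in K$ and $d(x,z)\le\delta$, there is exactly one constant speed curve $\sigma_{xz}\colon[0,1]\to M$ of length $d(x,z)$ from $x$ to $z$. It is a geodesic, and $\sigma_{xz}(s)$ is continuous in $(x,z,s)$.
\end{itemize}
We call $\sigma_{xz}$, affinely parametrized on any interval, the \emph{segment} from $x$ to $z$. Sufficiently short arcs of a geodesic are segments.

\section{Convexity of the Boundary}\label{s3}

The point of the next lemma is that no sign is imposed on $\rho$, and that the admissible length $b$ depends on $A$ alone.

\begin{lem}\label{ode}
Let $A,b>0$ with $Ab(b+1)<1$. If $\rho\in C^2([0,b],\R)$ satisfies
\[
\ddot\rho\le A(|\rho|+|\dot\rho|),\qquad \rho(0)\le0,\qquad\dot\rho(0)\le0,
\]
then $\rho(b)\le0$.
\end{lem}

\begin{proof}
Suppose that $\rho(b)>0$, so that $m=\max\dot\rho>0$. Then $|\rho|\le mb$, because
\[
\rho(b)-m(b-s)\le\rho(s)\le\rho(0)+ms .
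\]
As $\dot\rho(0)\le0$, there is an interval $I$ on which $\dot\rho$ passes from $0$ to $m$ and stays non-negative. Thus $m=\int_I\ddot\rho\,\de s\le Ab(mb+m)<m$, which is absurd.
\end{proof}

\begin{prop}\label{outside}
Let $N$ be infinitesimally convex near $p\in N$. There are an open neighborhood $V$ of $p$, a defining function $\phi$ on $V$ and $b_0>0$ with the following property. If $\gamma\colon[0,b]\to V$, $b\le b_0$, is a unit speed geodesic of $F$ or $\tilde F$, and $\rho=\phi\circ\gamma$ satisfies $\rho(0)\le0$ and $\dot\rho(0)\le0$, then $\rho(b)\le0$.
\end{prop}

\begin{proof}
Take a smooth chart $x=(x',x^n)$ centered at $p$ in which $N$ is the graph of a $C^2$ function $f$ and the inner side lies above it. Put $\phi(x)=x^n-f(x')$ and $V=\{|x'|<r,\ |\phi(x)|<r\}$. Here $r$ is so small that $V$ is relatively compact in the chart and $N$ is infinitesimally convex in $V$.

Let $x\in V$ and $F(x,y)=1$. Project along the last coordinate vector $e_n$:
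\[
\bar x=x-\phi(x)\,e_n,\qquad \bar y=y-\de\phi(x)[y]\,e_n .
\]
Then $\bar x\in N\cap V$, $\de\phi(\bar x)=\de\phi(x)$ and $\bar y\in T_{\bar x}N$, so $H_\phi(\bar x,\bar y)\le0$. The first term in \eqref{hess} is $-\partial^2f(x')[y',y']$, which the projection does not change. Therefore
\begin{align*}
H_\phi(x,y)\le H_\phi(x,y)-H_\phi(\bar x,\bar y)
&=\de\phi(x)\big[S(x,y)-S(\bar x,\bar y)\big]\\
&\le A\big(|\phi(x)|+|\de\phi(x)[y]|\big)
\end{align*}
for a constant $A>0$, since $(x,y)$ and $(\bar x,\bar y)$ range in a fixed compact set, on which $S$ is Lipschitz.

Hence $\ddot\rho\le A(|\rho|+|\dot\rho|)$ along every unit speed geodesic of $F$ in $V$. The inequality is invariant under $s\mapsto-s$, so it also holds for $\tilde F$. Choose $b_0>0$ with $Ab_0(b_0+1)<1$ and apply Lemma~\ref{ode}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{local}]
Given $p\in U\cap N$, take $V$, $\phi$ and $b_0$ from Proposition~\ref{outside}. Unit vectors over $\overline V$ form a compact set, so there is $\eps\in\,]0,b_0]$ such that all unit speed geodesics with $\gamma(0)=p$ are defined and stay in $V$ for $|s|\le\eps$. If $\dot\gamma(0)\in T_pN$, then $\rho(0)=\dot\rho(0)=0$. The proposition, applied forwards and backwards, gives $\rho(s)\le0$ for $|s|\le\eps$.
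\end{proof}

The proposition also controls geodesics with prescribed endpoints.

\begin{cor}\label{inside}
With the notation of Proposition~\ref{outside}, let $\gamma\colon[0,b]\to V$, $b\le b_0$, be a unit speed geodesic with $\rho(0)\ge0$ and $\rho(b)>0$. Then $\rho>0$ on $]0,b]$.
\end{cor}

\begin{proof}
Otherwise $\rho$ attains a non-positive minimum at some $s\in\,]0,b[$. There $\dot\rho(s)=0$, and the proposition applied on $[s,b]$ gives $\rho(b)\le0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{equiv}]
By Remark~\ref{easy} and Theorem~\ref{local}, it remains to show that infinitesimal convexity implies geometric convexity. If a geodesic in $\overline D$ with endpoints in $D$ met $\partial D$, a short arc around its last point of contact would contradict Corollary~\ref{inside}.
\end{proof}

\section{Convexity of a Domain}\label{s4}

Until the proof of Theorem~\ref{global}, we assume that $D$ satisfies the compactness hypothesis of that theorem and that $\partial D$ is infinitesimally convex. Fix $p,q\in D$. Let $\Omega$ be the space of continuous curves $[0,1]\to D$ from $p$ to $q$, with the topology of uniform convergence.

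\begin{lem}\label{segments}
For every compact $K\subset\overline D$ there is $\delta=\delta(K)>0$ satisfying {\rm(W)} and such that $\sigma_{xz}(]0,1])\subset D$ whenever $x\in K$, $z\in D$ and $d(x,z)\le\delta$.
\end{lem}

\begin{proof}
Cover $K$ by $D$ and finitely many of the neighborhoods $V$ of Proposition~\ref{outside}. Take $\delta$ as in (W), less than the corresponding numbers $b_0$, and so small that each set $\{d(x,\cdot)\le\delta\}$, $x\in K$, lies in a member of the cover. Then apply Corollary~\ref{inside}.
\end{proof}

\begin{remark}\label{straight}
Let $\gamma\in\Omega$ have image in $K$, and let $d(\gamma(s),\gamma(\tau))\le\delta(K)$ for all $\tau\in[s,t]$. To \emph{straighten} $\gamma$ on $[s,t]$ is to replace this arc by the segment with the same endpoints. Straightening on $[s,\tau]$, as $\tau$ runs from $s$ to $t$, deforms $\gamma$ to the new curve. This homotopy stays in $\Omega$ by Lemma~\ref{segments}, and is continuous in $(\tau,\gamma)$ by (W). We write $R_k\gamma$ for the result of straightening on all the intervals $[\frac{i-1}k,\frac ik]$, when this is possible.
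\end{remark}

For $L>0$, the closed set
\[
K_L=\{x\in\overline D\mid d(p,x)+d(x,q)\le L\}
\]
is compact, because $2d_s(p,x)\le L+d(q,p)$ on it. Call an integer $k\ge2$ \emph{large for $L$} if $L\sqrt{2/k}\le\delta(K_L)$. For such $k$, let $P(L,k)$ be the set of all $x=(x_0,\dots,x_k)\in\overline D{}^{\,k+1}$ with
\[
x_0=p,\qquad x_k=q,\qquad E(x):=k\sum_{i=1}^k d(x_{i-1},x_i)^2\le L^2 .
\]
By the Cauchy--Schwarz inequality all the $x_i$ lie in $K_L$, so that $P(L,k)$ is compact, and
\begin{equation}\label{two}
d(x_{i-1},x_i)+d(x_i,x_{i+1})\le L\sqrt{2/k}\le\delta(K_L).
\end{equation}
We identify $x$ with the broken geodesic which on $[\frac{i-1}k,\frac ik]$ is the segment from $x_{i-1}$ to $x_i$. By Lemma~\ref{segments}, it belongs to $\Omega$ exactly when its vertices lie in $D$. The number $E(x)$ is its energy, where $E(\gamma)=\int_0^1F^2(\gamma,\dot\gamma)\,\de s$.

Conversely, a piecewise $C^1$ curve $\gamma\in\Omega$ with $E(\gamma)\le L^2$ lies in $K_L$, and $d(\gamma(s),\gamma(t))^2\le(t-s)\int_s^tF^2(\gamma,\dot\gamma)$ for $s\le t$. Hence, if $k$ is large for $L$,
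\begin{equation}\label{inscribe}
E(\gamma)\le L^2\quad\Longrightarrow\quad R_k\gamma\text{ is defined and belongs to }P(L,k)\cap\Omega .
\end{equation}

\begin{lem}\label{sweep}
There is a continuous map $T\colon P(L,k)\to P(L,k)\cap\Omega$ such that
\begin{enumerate}
\item[(i)] $E(Tx)\le E(x)$, with equality only if $x$ is a geodesic contained in $D$;
\item[(ii)] the restriction of $T$ to $P(L,k)\cap\Omega$ is homotopic in $\Omega$ to the inclusion.
\end{enumerate}
\end{lem}

\begin{proof}
For $i=k-1,\dots,1$, in this order, replace $x_i$ by the midpoint of the segment from $x_{i-1}$ to $x_{i+1}$, which exists by \eqref{two}. At each step $x_{i+1}\in D$, since it is either $q$ or the point produced by the previous step. So the new $x_i$ lies in $D$ by Lemma~\ref{segments}. If $\alpha$ and $\beta$ are the lengths of the two old sides at $x_i$, their contribution $\alpha^2+\beta^2$ to $E/k$ is replaced by
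\[
\tfrac12\,d(x_{i-1},x_{i+1})^2\le\tfrac12(\alpha+\beta)^2\le\alpha^2+\beta^2 .
\]
Thus we remain in $P(L,k)$ and can proceed to the next step. Let $Tx$ be the final result; it depends continuously on $x$ by (W).

Equality in one step forces $\alpha=\beta=\frac12d(x_{i-1},x_{i+1})$. By (W) the two old sides then form a single segment, and $x_i$ does not move. So if $E(Tx)=E(x)$, then $x$ is a geodesic and $x=Tx\in\Omega$. Finally, on $P(L,k)\cap\Omega$ each step is a straightening on $[\frac{i-1}k,\frac{i+1}k]$, and (ii) follows from Remark~\ref{straight}.
\end{proof}

The last ingredient is purely topological and holds for every connected manifold. It is essentially contained in \cite[Chapter IV]{se}; we include the argument.

\begin{lem}\label{serre}
If the total homology $H_*(\Omega;\K)$ is finite dimensional for every field $\K$, then $D$ is contractible.
\end{lem}

\begin{proof}
The path components of $\Omega$ correspond to the elements of $\pi_1(D)$, which is therefore finite. Each of them is homotopy equivalent to the loop space $\Omega\tilde D$ of the universal cover $\tilde D$. Let $r$ and $s$ be the top degrees in which $\tilde D$ and $\Omega\tilde D$ have non-zero homology over $\K$. In the spectral sequence of the path fibration of $\tilde D$, no non-zero differential enters or leaves $E^2_{r,s}=H_r(\tilde D;\K)\otimes H_s(\Omega\tilde D;\K)\ne0$. The total space is contractible, so $r=0$.

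Thus $\tilde D$ is acyclic over every field, and hence over $\mathbb Z$ \cite[Corollary 3A.7]{h}. By the theorems of Hurewicz and Whitehead it is contractible. A finite dimensional complex with contractible universal cover has torsion-free fundamental group \cite[Proposition 2.45]{h}. So $\pi_1(D)$ is trivial and $D=\tilde D$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{global}]
\emph{Necessity.} Suppose that $\partial D$ is not infinitesimally convex. By Remark~\ref{easy} there is a segment $\gamma\colon[-\eps,\eps]\to M$ which lies in $D$ except for $\gamma(0)\in\partial D$. We may assume that it lies in a chart where $D=\{x^n>f(x')\}$. For small $\tau>0$ the curves $\gamma(s)+\tau(\eps^2-s^2)e_n$ join the endpoints of $\gamma$ within $D$, and their lengths tend to that of $\gamma$ as $\tau\to0$. So $d_D=d$ for this pair of points. By (W), the only geodesic that could realize $d_D$ is $\gamma$, which does not lie in $D$. Hence $D$ is not convex.

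\smallskip
\emph{Sufficiency.} From now on let $\partial D$ be infinitesimally convex. Take $L>d_D(p,q)$ and $k$ large for $L$. A curve in $D$ from $p$ to $q$ of length $\ell\le L$, cut into $k$ arcs of equal length, gives a point of $P(L,k)$ with $E\le\ell^2$. So a minimum point $x$ of $E$ on the compact set $P(L,k)$ has $E(x)\le d_D(p,q)^2$. By Lemma~\ref{sweep}(i), $x$ is a geodesic in $D$, and its length is $\sqrt{E(x)}\le d_D(p,q)$. Hence $D$ is convex.

\smallskip
\emph{Multiplicity.} Suppose that all geodesics in $D$ from $p$ to $q$ have length less than some $a>0$. We must show that $D$ is contractible. Fix $h$ large for $a$, and let $T_0$ be the map of Lemma~\ref{sweep} on $P(a,h)$. Since no geodesic in $\Omega$ has energy $a^2$, the compact set $C=T_0(P(a,h))$ is contained in
\[
Q=\{x\in P(a,h)\cap\Omega\mid E(x)<a^2\}.
\]
The vertices identify $Q$ with an open subset of $D^{h-1}$. So there is a compact manifold with boundary $W$ such that $C\subset W\subset Q$.

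We claim that every compact set $Z\subset\Omega$ can be deformed into $C$ within $\Omega$. The curves of $Z$ are equicontinuous and lie in a compact subset of $D$, so $R_j$ is defined on $Z$ for some $j$. Choose $L$ with $E\le L^2$ on $R_j(Z)$, and $k$ large for $L$. By \eqref{inscribe}, $R_kR_j$ maps $Z$ into $P(L,k)\cap\Omega$. On the compact subset $\{E\ge a^2\}$ of $P(L,k)$, the continuous function $E-E\circ T$ is positive by Lemma~\ref{sweep}(i), hence bounded away from zero. Therefore some iterate $T^m$ maps $P(L,k)$ into $\{E<a^2\}$. By \eqref{inscribe} again, we obtain a map
\[
T_0\,R_h\,T^m\,R_k\,R_j\colon Z\longrightarrow C .
\]
It is homotopic in $\Omega$ to the inclusion, by Remark~\ref{straight} and Lemma~\ref{sweep}(ii). This proves the claim.

Every singular cycle is carried by a compact set. Hence $H_*(W;\K)\to H_*(\Omega;\K)$ is onto, and $H_*(\Omega;\K)$ is finite dimensional, for every field $\K$. By Lemma~\ref{serre}, $D$ is contractible.
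\end{proof}

\end{document}
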